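\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hubs}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CV}[1]{C^{\mathrm{V}}_{#1}}
\newcommand{\CE}[1]{C^{\mathrm{E}}_{#1}}
\newenvironment{claimproof}{\noindent{\em Proof of Claim:} }{\hfill$\diamond$\smallskip}

\title{Unavoidable Subgraphs in Graphs of Constant Diameter and Large Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Unavoidable Subgraphs in Graphs of Constant Diameter}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Eagling-Vose, K\"ohler, Ordyniak and Paulusma classified the graphs $F$ for which $F$-subgraph-free graphs of diameter at most $d$ have bounded treedepth when $d\geq 4$, and gave partial results for $d\in\{2,3\}$. For $d=3$ we classify all graphs $F$ with at most two cycles. This proves their conjecture on even cycles, in its strong form for unicyclic graphs, and disproves their conjecture on graphs with two or more cycles. For $d=2$ we classify, among others, all graphs $F$ of cyclomatic number at most~$3$. For pathwidth, treewidth and clique-width we give a complete classification for every $d\geq 6$ and show that $6$ is tight, which settles their three open cases on the diameter-width property.
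\end{abstract}

\section{Introduction}

Many NP-hard problems become tractable when a width parameter of the input graph is bounded~\cite{Co90,CMR00}. A graph class of unbounded width may still have bounded width on its members of small diameter. If the width is bounded by a function of the diameter, the class is said to have the \emph{diameter-width property}. For minor-closed classes this property has been characterized for treewidth~\cite{Ep00}, pathwidth~\cite{DEJMW20} and treedepth (see~\cite{CHJM26,DEKOP25}). Much less is known when a subgraph is forbidden instead of a minor.

\medskip\noindent
{\bf Our Focus.} Let $\G_d(F)$ be the class of graphs of diameter at most $d$ that do not contain $F$ as a subgraph. We study a question of Dabrowski, Eagling-Vose, K\"ohler, Ordyniak and Paulusma~\cite{DEKOP25}:

\medskip\noindent
{\it For which pairs $(d,F)$ does $\G_d(F)$ have bounded width?}

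\medskip\noindent
A graph is an \emph{apex linear forest} if deleting some vertex leaves a disjoint union of paths. For $d\in\{2,3\}$, we call $F$ \emph{$d$-admissible} if it is a bipartite apex linear forest with no cycle shorter than $2d+2$. A \emph{cactus} is a graph, possibly disconnected, in which no two cycles share an edge. The \emph{cyclomatic number} of a graph is the least number of edges whose deletion leaves a forest. The graphs $\CV{\ell_1,\ell_2}$ and $\CE{\ell_1,\ell_2}$ consist of two cycles, of lengths $\ell_1$ and $\ell_2$, glued at a vertex and along an edge, respectively. We write $\nu(g)$ for the exponent of $2$ in a positive integer~$g$.

\medskip\noindent
{\bf Known Results.} It was shown in~\cite{DEKOP25} that, for $d\geq5$, the class $\G_d(F)$ has bounded treedepth exactly when $F$ is a subgraph of a subdivided star. The case $d=4$ was also settled there. For $d\in\{2,3\}$, their Theorem~3 shows that $d$-admissibility is necessary for bounded treedepth, but not sufficient. It establishes sufficiency in the following cases:
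\begin{itemize}
\item $d=3$, and $F$ is a forest or $C_8$;
\item $d=2$, and $F$ has one cycle, or is $\CV{\ell_1,\ell_2}$ or $\CE{\ell_1,\ell_2}$, or is a subgraph of a union of cycles of one length glued at a vertex.
\end{itemize}
For $d=3$, the cycles $C_{10},C_{12},\dots,C_{24}$ were handled by computer, and two conjectures were made. The first is that $\G_3(C_{2r})$ has bounded treedepth for all $r\geq 4$; a stronger version for all graphs with one cycle was also suggested. The second is that $\G_3(F)$ has unbounded treedepth whenever $F$ has at least two cycles. The diameter-width property of $F$-subgraph-free graphs was left open for pathwidth, treewidth and clique-width. We know of no later progress on these questions.

\medskip\noindent
{\bf Our Results.} Our main theorem decides both conjectures.

\begin{theorem}[Classification for diameter $3$ and at most two cycles]\label{t-d3}
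Let $F$ be a graph with at most two cycles. Then $\G_3(F)$ has bounded treedepth if and only if $F$ is $3$-admissible and either
\begin{enumerate}[(i)]
\item $F$ has at most one cycle, or
\item the lengths $\ell_1,\ell_2$ of the two cycles of $F$ satisfy $\nu(\ell_1-2)\neq\nu(\ell_2-2)$.
\end{enumerate}
\end{theorem}

\noindent
Thus the first conjecture holds in its strong form. The second is false, for example for $F=\CV{8,10}$. It becomes true if we ask for four edge-disjoint cycles.

\begin{theorem}[Diameter $3$ and more cycles]\label{t-many}
Suppose that $\G_3(F)$ has bounded treedepth. Then $F$ has no four pairwise edge-disjoint cycles, and its cyclomatic number is at most $6$. Any three pairwise edge-disjoint cycles of $F$ have lengths $g+2$, $2g+2$ and $12kg+2$ for some positive integers $g$ and $k$.
\end{theorem}

\begin{theorem}[Partial classification for diameter $2$]\label{t-d2}
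Let $F$ be a graph of cyclomatic number at most $3$, or a cactus in which all cycles, with at most three exceptions, have the same length. Then $\G_2(F)$ has bounded treedepth if and only if $F$ is $2$-admissible.
\end{theorem}

\noindent
Theorems~\ref{t-d3} and~\ref{t-d2} extend all six boundedness statements of \cite[Theorem~3]{DEKOP25}. They do not complete the classifications for $d\in\{2,3\}$; Section~\ref{s-con} describes what remains. For the other three parameters we determine the diameter-width property completely, together with the diameter at which the answer stabilizes.

\begin{theorem}[Classification for diameter $d\geq6$]\label{t-d6}
Let $d\geq 6$. Then $\G_d(F)$ has bounded pathwidth, treewidth or clique-width if and only if $F$ is a forest that has at most one vertex of degree at least $3$ in each component and at most one vertex of degree at least $4$ in total. For each of the three parameters this equivalence fails for $d=5$.
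\end{theorem}

\medskip\noindent
{\bf Our Approach.} The treedepth bounds in~\cite{DEKOP25} come from analysing one long induced path. We take many disjoint paths and apply the canonical Ramsey theorem to the shortest paths between them (Section~\ref{s-can}). These shortest paths either pass through common vertices, which we call hubs, or form a subdivided biclique. Alternatives of this kind are familiar from work on uniform quasi-wideness~\cite{KRS16,NM12,PT15}. We show that a large subdivided biclique forces $F$, by using the diameter bound a second time. What remains is a problem about subsets of $\Z$. The treedepth results are proved in Section~\ref{s-td}, and Theorem~\ref{t-d6} in Section~\ref{s-other}.

\section{Preliminaries}\label{s-pre}

Graphs are simple and, apart from the auxiliary graphs $\Gamma$ of Section~\ref{s-pat}, finite. A graph \emph{contains} another if it does so as a subgraph. The length of a path is its number of edges, and $[n]=\{1,\dots,n\}$. To \emph{$k$-subdivide} a graph is to replace each edge by a path of length $k+1$; the old vertices are called \emph{original}. We write $K^{(k)}_{n,n}$ for the $k$-subdivided $K_{n,n}$. The tree $H_L$ is a path of length $L$ with two pendant vertices added at each end. A class has bounded treedepth if and only if the paths in its members have bounded length~\cite{NM12}.

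\paragraph{Strands and gaps.} For an apex linear forest $F$ we fix a vertex $v$ such that the components of $F-v$ are paths. We call these paths \emph{strands}, and the neighbours of $v$ \emph{marks}. A \emph{gap} is a subpath of a strand between two consecutive marks. A gap of length $g$ forms a cycle of length $g+2$ with $v$. Hence, if $F$ is $d$-admissible, every gap has even length at least $2d$. The number of gaps is the cyclomatic number of $F$. Moreover, $F$ is a cactus exactly when each strand has at most one gap; this holds whenever $F$ has at most two cycles.

\medskip
We use three known results. The first relies on polarity graphs of projective planes and of generalized quadrangles.

\begin{theorem}[{\cite[Theorem~3(ii)]{DEKOP25}}]\label{t-nec}
If $d\in\{2,3\}$ and $\G_d(F)$ has bounded treedepth, then $F$ is $d$-admissible.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Rado~\cite{ER50}]\label{t-er}
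For all $k,n$ there is an $N$ with the following property. For every map $f$ defined on the increasing $k$-tuples from $[N]$, there are an $n$-element set $A\subseteq[N]$ and a set $I\subseteq[k]$ such that increasing $k$-tuples $x,y$ from $A$ satisfy $f(x)=f(y)$ if and only if $x_i=y_i$ for all $i\in I$.
\end{theorem}

For a set $D$ of positive integers, a colouring of $\Z$ is \emph{$D$-proper} if integers whose difference lies in $D$ get different colours.

\begin{theorem}[Zhu~\cite{Zh02}]\label{t-zhu}
Let $D=\{a,b,c\}$ with $0<a<b<c$. There is a $D$-proper $3$-colouring of $\Z$, unless $c=a+b$ or $D=\{a,2a,3ma\}$ for an integer~$m$.
\end{theorem}

\section{Canonical Paths}\label{s-can}

Consider maps defined on a product of $k$ sets, each of size at least $2$. A map $f$ has \emph{support} $I\subseteq[k]$ if $f(x)=f(y)$ holds exactly when $x$ and $y$ agree on $I$. So $f$ has empty support exactly when it is constant. A family of maps is \emph{canonical} if every member has a support, and any two members are equal or have disjoint images. In particular, members with different supports have disjoint images.

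The next lemma is a version of Rado's product theorem~\cite{Ra54} for several maps.

\begin{lemma}\label{l-can}
For all $k,m\geq1$ and $n\geq2$ there is an $N$ with the following property. Assign to each $x\in[N]^k$ a sequence $f_1(x),f_2(x),\dots$ of at most $m$ terms. Then there are $n$-element sets $A_1,\dots,A_k\subseteq[N]$ such that, on $A_1\times\dots\times A_k$, the number of terms is constant and the maps $f_1,f_2,\dots$ form a canonical family.
\end{lemma}

\begin{proof}
Pad the sequences to $m$ terms with a dummy symbol, and let $M>m^2n^{k+1}$. Apply Theorem~\ref{t-er} in turn to each $f_a$, to the original number of terms, and to the truth value of each equation $f_a(x)=f_b(x)$. For large $N$ this leaves a set of size $kM$, which we cut into consecutive blocks $B_1,\dots,B_k$ of size $M$. All these maps have supports on $B_1\times\dots\times B_k$. A map with non-empty support takes at least $M$ values there. Hence the number of terms is constant, and any two maps $f_a,f_b$ agree everywhere or nowhere.

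Choose $n$-element sets $A_i\subseteq B_i$ independently and uniformly at random. Suppose that $f_a$ and $f_b$ agree nowhere, and let $I$ and $J$ be their supports. They have at most $M^{|I|}$ common values. A common value $f_a(x)=f_b(y)$ determines $x$ on $I$ and $y$ on $J$. These restrictions differ somewhere on $I\cap J$, since otherwise $f_a$ and $f_b$ would agree on a common extension. So the value remains in both images only if $|I|+1$ specified elements are chosen, which has probability at most $(n/M)^{|I|+1}$. The probability that this happens for some pair of maps and some value is at most $m^2n^{k+1}/M<1$. \qed
\end{proof}

After applying Lemma~\ref{l-can} we always identify each $A_i$ with $[n]$. A \emph{canonical path} in a graph $G$ is a canonical family $f_0,\dots,f_\lambda\colon[n]^k\to V(G)$, with supports $I_0,\dots,I_\lambda$, such that
\begin{itemize}
\item $(f_0(x),\dots,f_\lambda(x))$ is a path of $G$ for every $x$, and
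\item $I_0$ and $I_\lambda$ partition $[k]$ into two non-empty sets.
\end{itemize}
Its maps are distinct, so their images are disjoint. We call $f_1,\dots,f_{\lambda-1}$ its \emph{inner maps}.

\begin{lemma}\label{l-path}
Let $f_0,\dots,f_\lambda$ be a canonical path on $[n]^k$ in a graph $G$ that does not contain $K_{n,n}$. Then consecutive supports are comparable by inclusion. Suppose also that $\lambda\leq3$ and that no inner map is constant. Then $\lambda\geq 2$ and, after possibly reversing the path, one of the following holds:
\begin{enumerate}[(a)]
\item $I_0\cup I_2\subseteq I_1$ and $\emptyset\neq I_2\subseteq I_\lambda$;
\item $\lambda=3$, $I_1=[k]$ and $I_3\subsetneq I_2$.
\end{enumerate}
Moreover, either $G$ contains $K^{(1)}_{n,n}$, or $\lambda=3$, $I_1=I_2=[k]$ and $G$ contains $K^{(2)}_{n,n}$.
\end{lemma}

\begin{proof}
If $I_a$ and $I_{a+1}$ are incomparable, vary one coordinate in $I_a\setminus I_{a+1}$ and one in $I_{a+1}\setminus I_a$, and fix the others. The values of $f_a$ and $f_{a+1}$ then form a $K_{n,n}$. This proves the first statement, and shows that $\lambda\geq2$.

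A non-empty set comparable with both $I_0$ and $I_\lambda$ contains both. So (a) holds if $\lambda=2$. If $\lambda=3$, reverse the path if necessary so that $I_2\subseteq I_1$. The set $I_2$ is non-empty and comparable with $I_3$, so it meets $I_3$. Hence $I_1\not\subseteq I_0$, and so $I_0\subseteq I_1$. Now (a) holds if $I_2\subseteq I_3$, and (b) holds otherwise.

In both cases $I_0\cup I_2\subseteq I_1$ and $I_2\not\subseteq I_0$. If also $I_0\not\subseteq I_2$, vary one coordinate in $I_0\setminus I_2$ and one in $I_2\setminus I_0$. Then $f_0,f_1,f_2$ give a $K^{(1)}_{n,n}$. Otherwise we are in case (b) with $I_2=[k]$, and varying one coordinate in $I_0$ and one in $I_3$ gives a $K^{(2)}_{n,n}$. \qed
\end{proof}

\section{Treedepth for Diameters $2$ and $3$}\label{s-td}

In this section $d\in\{2,3\}$. A $d$-admissible graph $F$ is bipartite, so an $F$-subgraph-free graph does not contain $K_{n,n}$ for $n\geq|V(F)|$. This allows us to use Lemma~\ref{l-path}.

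\subsection{Excluding Subdivided Bicliques}

We begin with a configuration that contains $F$.

\begin{lemma}\label{l-links}
For every $d$-admissible graph $F$ there is an $m$ with the following property. Let $2\leq\mu\leq d$, and let $u$ be a vertex of a graph $G$ with distinct neighbours $x_1,\dots,x_m$. Suppose that for each $j<m$ there are paths from $x_j$ to $x_{j+1}$, called \emph{$j$-links}, of each of the lengths $2\mu$, $2\mu+2$ and $2\mu+4$. Suppose that their inner vertices avoid $u,x_1,\dots,x_m$, and that links for different $j$ have no common inner vertex. Then $G$ contains $F$.
\end{lemma}

\begin{proof}
Place the strands of $F$ disjointly on one path $P$, so that the marks and the two ends of $P$ are at pairwise even distances of at least $2d$. Every even integer that is at least $2\mu$ is a sum of terms from $\{2\mu,2\mu+2,2\mu+4\}$. So we can cut $P$ into pieces of these lengths, with a cut at every mark. Take $m$ larger than the number of pieces. Map the $j$th piece to the $j$-link of the same length, and map $v$ to $u$. \qed
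\end{proof}

\begin{lemma}\label{l-one}
For every $d$-admissible graph $F$ there is an $N$ such that no graph in $\G_d(F)$ contains $K^{(1)}_{N,N}$.
\end{lemma}

\begin{proof}
Let $n$ be large in terms of $F$, let $N$ be large in terms of $n$, and suppose that $G\in\G_d(F)$ contains $K^{(1)}_{N,N}$. Then $G$ contains two large disjoint $1$-subdivided bicliques $K$ and $K'$, formed by paths $(u_i,r_{ij},w_j)$ and $(u'_k,r'_{kl},w'_l)$, respectively. Assign to $(i,j,k,l)$ the vertices $u_i,w_j,u'_k,w'_l$, followed by a shortest path from $r_{ij}$ to $r'_{kl}$. Apply Lemma~\ref{l-can}, and restrict $K$ and $K'$ to the remaining indices. We obtain a canonical path $f_0,\dots,f_\lambda$ on $[n]^4$ with $\lambda\leq d$, $I_0=\{1,2\}$ and $I_\lambda=\{3,4\}$.

Suppose that an inner map is constant. Its value lies outside $K\cup K'$. As $\lambda\leq3$, it is adjacent to all $r_{ij}$ or to all $r'_{kl}$. Map $v$ to this value, and place the strands along a long path of $K$ or $K'$ with every mark on a subdivision vertex. This is possible because all gaps are even, and it gives a copy of $F$.

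So no inner map is constant. By exchanging $K$ and $K'$ we may assume that (a) or (b) of Lemma~\ref{l-path} holds. In case (a) put $\mu=2$. In case (b) put $\mu=3$, and exchange the two sides of $K$ if necessary so that $2\in I_2$. In both cases $I_\mu$ is a non-empty subset of $\{3,4\}$, while each of $I_1,\dots,I_{\mu-1}$ contains $2$ and meets $\{3,4\}$. Let $Q(i,j,k)$ be the path formed by the values of $f_0,\dots,f_\mu$ at $(i,j,k,k)$. It runs from $r_{ij}$ to a vertex $z_k$ that depends only on $k$. As the family is canonical,
\begin{itemize}
\item $Q(i,j,k)$ meets $K$ only in $r_{ij}$;
\item paths $Q(i,j,k)$ and $Q(i',j',k')$ with $k\neq k'$ are disjoint outside $K$;
\item paths $Q(i,j,k)$ and $Q(i',j',k)$ with $j\neq j'$ meet only in $z_k$.
\end{itemize}
Put $u=u_1$ and $x_j=r_{1j}$. For $j\leq n-2$ we define three $j$-links. Each starts with $Q(1,j,j)$, and continues from $z_j$ in one of the following ways:
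\begin{enumerate}
\item backwards along $Q(1,j+1,j)$;
\item backwards along $Q(j+1,j+1,j)$, and then through $w_{j+1}$ to $r_{1,j+1}$;
\item backwards along $Q(j+1,n,j)$, and then through $u_{j+1},r_{j+1,j+1},w_{j+1}$ to $r_{1,j+1}$.
\end{enumerate}
These are paths of lengths $2\mu$, $2\mu+2$ and $2\mu+4$. Their inner vertices in $K$ are among $r_{j+1,n}$, $u_{j+1}$, $r_{j+1,j+1}$ and $w_{j+1}$. So Lemma~\ref{l-links} applies and $G$ contains $F$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{l-two}
For every $3$-admissible cactus $F$ there is an $N$ such that no graph in $\G_3(F)$ contains $K^{(2)}_{N,N}$.
\end{lemma}

\begin{proof}
Suppose not, and let $n$ be large. Some $G\in\G_3(F)$ contains two disjoint $2$-subdivided bicliques $K$ and $K'$ that are large in terms of $n$. Let them be formed by paths $(u_i,a_{ij},b_{ij},w_j)$ and $(u'_k,a'_{kl},b'_{kl},w'_l)$. Assign to $(i,j,k,l)$ these eight vertices, followed by a shortest path from $a_{ij}$ to $a'_{kl}$. Apply Lemma~\ref{l-can} and restrict $K$ and $K'$ as before.

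Suppose that an inner map of the resulting canonical path is constant. By symmetry, a vertex $h$ outside $K$ is then adjacent to every $a_{ij}$. On a long path of $K$ that starts with $u_1$ in position $0$, the vertices $a_{ij}$ occupy the positions congruent to $\pm1$ modulo $6$. Every even number is a difference of two such positions. Each strand has at most two marks, so we can place the strands disjointly on this path with all marks adjacent to $h$. This gives a copy of $F$.

So no inner map is constant. By Lemmas~\ref{l-path} and~\ref{l-one}, we have $\lambda=3$ and $I_1=I_2=[4]$. Hence the inner vertices of all our shortest paths are distinct and lie outside $K\cup K'$. Put $u=u_1$ and $x_j=a_{1j}$. For $j<n/2$, put $k=2j$. A $j$-link takes the chosen path from $a_{1j}$ to $a'_{kk}$, then one of the paths
\[
(a'_{kk}),\qquad (a'_{kk},u'_k,a'_{k,k+1}),\qquad (a'_{kk},b'_{kk},w'_k,b'_{k+1,k},a'_{k+1,k}),
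\]
and then the chosen path back to $a_{1,j+1}$. These links have lengths $6$, $8$ and $10$. By Lemma~\ref{l-links}, $G$ contains $F$, a contradiction. \qed
\end{proof}

\subsection{Reducing to Patterns}\label{s-pat}

A \emph{pattern} is a family $(X_h)_{h\in\Hubs}$ of non-empty subsets of $\Z$. The index set $\Hubs$ may be infinite, and its elements are called \emph{hubs}. Put $S(n)=\{h\in\Hubs: n\in X_h\}$. We speak of
\begin{itemize}
\item a \emph{$3$-pattern} if $|S(n)|=1$ for all $n\in\Z$;
\item a \emph{$2$-pattern} if $S(n)\cap S(m)\neq\emptyset$ for all $n,m\in\Z$.
\end{itemize}
The \emph{graph $\Gamma$ of a pattern} consists of $\Hubs$ and infinitely many disjoint copies of the two-way infinite path on $\Z$, called \emph{lines}. A hub $h$ is adjacent, on every line, to the positions in $X_h$.

\begin{lemma}\label{l-red}
Let $F$ be $d$-admissible, and a cactus if $d=3$. If the graph of every $d$-pattern contains $F$, then $\G_d(F)$ has bounded treedepth.
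\end{lemma}

\begin{proof}
Suppose that $\G_d(F)$ has unbounded treedepth. Let $R_L$ be the set of pairs $(s,t)$ of integers in $[-L,L]$, where we require $s=t$ if $d=3$.

\begin{claim}
For every $L$, some $G_L\in\G_d(F)$ contains $L$ disjoint paths $(p^i_{-L},\dots,p^i_L)$ and, for each $(s,t)\in R_L$, a vertex $h(s,t)$ outside these paths that is adjacent to $p^i_s$ and $p^i_t$ for every $i$. The vertices $h(s,t)$ need not be distinct.
\end{claim}

\begin{claimproof}
Members of $\G_d(F)$ have arbitrarily long paths. So we may take $G\in\G_d(F)$ with as many disjoint paths $(p^i_{-L},\dots,p^i_L)$ as we wish. For $i<j$ and $(s,t)\in R_L$, fix a shortest path from $p^i_s$ to $p^j_t$. Let $a_{st}(i,j)$ be its second vertex and $b_{st}(i,j)$ its penultimate vertex. Pass to a large set $A$ of indices on which all the maps $a_{st}$ and $b_{st}$ satisfy the conclusion of Theorem~\ref{t-er}.

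Fix $(s,t)$. Apply Lemma~\ref{l-can} to the chosen shortest paths, with $i$ in the first half of $A$ and $j$ in the second half. We get a canonical path of length at most $d$ on a large grid. By Lemmas~\ref{l-path}, \ref{l-one} and~\ref{l-two}, one of its inner maps is constant; Lemma~\ref{l-two} is needed only if $d=3$. Thus $a_{st}$ or $b_{st}$ is constant on the grid. If $d=2$, both are, with the same value. A map that is constant on the grid has $I=\emptyset$ in Theorem~\ref{t-er}, so it is constant on all increasing pairs from $A$. Let $h(s,t)$ be this constant.

Recall that $s=t$ if $d=3$. In either case, $h(s,t)$ is therefore adjacent to $p^i_s$ and $p^i_t$ for every $i\in A$, except possibly the first and the last. Discard these two paths, and the at most $|R_L|$ paths that contain some $h(s,t)$.
\end{claimproof}

Call two pairs in $R_L$ \emph{$L$-equivalent} if they have the same vertex $h(s,t)$ in $G_L$. Each $R_L$ carries only finitely many equivalence relations. By K\H{o}nig's lemma, there is an equivalence relation on $\bigcup_LR_L$ whose restriction to each $R_L$ agrees with $L'$-equivalence for infinitely many $L'\geq L$. Let $\Hubs$ be its set of classes, and let $X_h$ be the set of integers that occur in a pair of the class $h$. This is a $d$-pattern. Every finite subgraph of its graph is contained in some $G_{L'}$. So its graph does not contain $F$. \qed
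\end{proof}

Fix a pattern. A hub $x$ \emph{realizes} $g$ if $X_x$ contains two integers at distance $g$. For hubs $x\neq y$ put $D(x,y)=\{|n-m| : n\in X_x,\ m\in X_y\}$. We call $y$ a \emph{$g$-partner} of $x$ if $g-2=s+t$ for some $s,t\in D(x,y)$. This relation is symmetric.

\begin{lemma}\label{l-embed}
Let $F$ be a $d$-admissible cactus and let $x$ be a hub. Suppose that each gap whose length $g$ is not realized by $x$ can be assigned a $g$-partner of $x$, with different gaps receiving different hubs. Then $\Gamma$ contains $F$.
\end{lemma}

\begin{proof}
Map $v$ to $x$, and use new lines for each strand. A strand with no gap, or with a gap whose length is realized by $x$, fits on one line. Now consider a gap of length $g=s+t+2$ with assigned hub $y$, where $s,t\in D(x,y)$. Map it to $s$ steps along one line from a neighbour of $x$ to a neighbour of $y$, followed by $y$, followed by $t$ steps along a second line from a neighbour of $y$ to a neighbour of $x$. The two remaining parts of the strand continue outwards along these lines. \qed
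\end{proof}

\begin{lemma}\label{l-partner}
Let $g\geq4$ be even and let $x$ be a hub with $X_x\neq\Z$. There is an integer $q\notin X_x$ such that every hub in $S(q)$ is a $g$-partner of $x$.
\end{lemma}

\begin{proof}
Write $g=2\alpha+2$. If some $q\notin X_x$ is at distance $\alpha$ from an element of $X_x$, take $s=t=\alpha$. Otherwise $X_x+\alpha=X_x$. Then for any $q\notin X_x$ there is an $n$ with $n<q<n+2\alpha$ and $n,n+2\alpha\in X_x$. Take $s=q-n$ and $t=n+2\alpha-q$. \qed
\end{proof}

\subsection{Forbidding a Graph with at Most Two Cycles for Diameter $3$}

To place two cycles we need a hub with a choice of partners.

\begin{lemma}\label{l-twopartners}
Let $g\geq4$ be even. In a $3$-pattern with at least three hubs, some hub has two $g$-partners.
\end{lemma}

\begin{proof}
Write $g=2\alpha+2$, and let $c(n)$ be the hub in $S(n)$. Suppose that the lemma fails. By Lemma~\ref{l-partner}, each hub $x$ then has exactly one $g$-partner $\bar x$, and the pairs $\{x,\bar x\}$ partition $\Hubs$. Taking $s=t=\alpha$ shows that $c(n\pm\alpha)\in\{c(n),\overline{c(n)}\}$ for all $n$. So each set $X_x\cup X_{\bar x}$ is invariant under translation by $\alpha$.

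Suppose that $c(n)=c(n+2\alpha)=x$, and take a hub $z\notin\{x,\bar x\}$. Some $q$ between $n$ and $n+2\alpha$ has $c(q)\in\{z,\bar z\}$. Then $c(q)$ is a second $g$-partner of $x$, which is impossible. Hence $c(n+2\alpha)=\overline{c(n)}$ for all $n$. It follows that $c$ has period $4\alpha$, and that one of $c(n-\alpha)$ and $c(n+\alpha)$ equals $c(n)$. Thus every hub realizes~$\alpha$.

Take hubs $x$ and $z\notin\{x,\bar x\}$, and integers with $n,n+\alpha\in X_x$ and $m,m+\alpha\in X_z$. The difference set $X_z-X_x$ contains $\{m-n-\alpha,\ m-n+\alpha\}+4\alpha\Z$, which is a full residue class modulo $2\alpha$. So it contains $s$ and $s-2\alpha$ for some $0\leq s<2\alpha$. Then $s,2\alpha-s\in D(x,z)$, and $z$ is a second $g$-partner of $x$, a contradiction. \qed
\end{proof}

The next construction generalizes the two-hub constructions in~\cite{DEKOP25}, which treat cycles of equal length and cycles with lengths divisible by $4$.

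\begin{lemma}\label{l-val}
Let $F$ contain two even cycles, of lengths $g_1+2$ and $g_2+2$, with at most one common vertex. If $\nu(g_1)=\nu(g_2)$, then $\G_3(F)$ has unbounded treedepth.
\end{lemma}

\begin{proof}
Put $e=\nu(g_1)\geq1$ and $c(n)=(n+\lfloor n/2^e\rfloor)\bmod 2$. This colouring is $\{g_1,g_2\}$-proper. Take a long path $(p_1,\dots,p_N)$ and two adjacent vertices $h_0,h_1$, and join $p_n$ to $h_{c(n)}$. The graph has diameter at most $3$. Every cycle of length $g_1+2$ or $g_2+2$ in it contains both $h_0$ and $h_1$. So it does not contain $F$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-d3}]
The conditions are necessary by Theorem~\ref{t-nec} and Lemma~\ref{l-val}, as the two cycles of an apex linear forest with exactly two cycles meet only in $v$.

For sufficiency, add strands if needed so that $F$ is a $3$-admissible cactus with exactly two gaps, whose lengths satisfy $\nu(g_1)<\nu(g_2)$. By Lemma~\ref{l-red}, it is enough to find a hub as in Lemma~\ref{l-embed} in every $3$-pattern.

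If there is only one hub, it realizes both lengths.

Suppose that there are two hubs, and let $c(n)$ be the hub in $S(n)$. If neither hub realizes $g_1$ or $g_2$, then translation by $g_1$ and translation by $g_2$ both exchange the two values of $c$. This is impossible, because $\operatorname{lcm}(g_1,g_2)$ is an even multiple of $g_1$ and an odd multiple of $g_2$. So some hub realizes one of the lengths, and by Lemma~\ref{l-partner} it has a partner for the other.

If there are at least three hubs, Lemma~\ref{l-twopartners} gives a hub $x$ with two $g_1$-partners. By Lemma~\ref{l-partner}, $x$ also has a $g_2$-partner, and this differs from one of the two. \qed
\end{proof}

\subsection{Forbidding a Graph with More Cycles for Diameter $3$}

We combine the idea of counting hubs, used in~\cite{DEKOP25} for diameter $2$, with colourings of $\Z$. Colouring by multiples of a real number and treating the distances in order of their valuations are standard methods for distance graphs~\cite{BS05,Li08}.

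\begin{proof}[of Theorem~\ref{t-many}]
By Theorem~\ref{t-nec}, $F$ is $3$-admissible. Consider $r$ pairwise edge-disjoint cycles of $F$, of lengths $g_1+2,\dots,g_r+2$, and put $D=\{g_1,\dots,g_r\}$. Any two of the cycles meet only in $v$, as all other vertices have degree at most $3$. By Lemma~\ref{l-val}, the numbers $\nu(g_i)$ are distinct.

We claim that $\Z$ has no $D$-proper colouring $c\colon\Z\to[r]$. If it has one, take a long path $(p_1,\dots,p_N)$ and a clique $\{h_1,\dots,h_r\}$, and join $p_n$ to $h_{c(n)}$. This graph has diameter at most $3$. Each of its cycles of length $g_i+2$ contains at least two clique vertices. So $r$ such cycles that pairwise meet only in one common vertex would need at least $r+1$ clique vertices. Hence the graph lies in $\G_3(F)$ for every $N$, a contradiction.

Let $r=3$. If $\nu(a)\neq\nu(b)$, then $\nu(a+b)=\min\{\nu(a),\nu(b)\}$. So no element of $D$ is the sum of the other two, and Theorem~\ref{t-zhu} gives $D=\{g,2g,3mg\}$. As the valuations are distinct, $4$ divides $m$.

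Let $r=4$, with $\nu(g_1)>\dots>\nu(g_4)$. Start with $\theta=0$. For $i=1,\dots,4$ in turn, add $2^{-\nu(g_i)-1}$ to $\theta$ if the fractional part of $\theta g_i$ is not in $[\frac14,\frac34]$. Modulo $1$, this changes $\theta g_i$ by $\frac12$ and does not change $\theta g_j$ for $j<i$. In the end all four fractional parts lie in $[\frac14,\frac34]$. So $n\mapsto\lfloor4\theta n\rfloor\bmod4$ is a $D$-proper $4$-colouring, a contradiction.

Finally, suppose that $F$ has at least seven gaps. List them in order, strand by strand. The first, third, fifth and seventh give four edge-disjoint cycles. \qed
\end{proof}

Cycles that share an edge meet a further obstruction. For instance, $\G_3(\CV{10,16})$ has bounded treedepth, but $\G_3(\CE{10,16})$ does not.

\begin{proposition}\label{p-theta}
If $\ell_1\equiv\ell_2\equiv1\pmod3$, then $\G_3(\CE{\ell_1,\ell_2})$ has unbounded treedepth.
\end{proposition}

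\begin{proof}
Take a $2$-subdivided $K_n$ and add a vertex $h$ adjacent to all subdivision vertices. This graph has diameter at most $3$. Its cycles that avoid $h$ have length divisible by $3$. So in a copy of $\CE{\ell_1,\ell_2}$, the vertex $h$ is an end of the shared edge. Deleting $h$ from the copy leaves a path with neighbours of $h$ in positions $0$, $\ell_1-2$ and $\ell_1+\ell_2-4$. These cover all residues modulo $3$. But every third vertex of the path is original, a contradiction. \qed
\end{proof}

\subsection{Forbidding a Graph with Several Cycles for Diameter $2$}

\begin{proof}[of Theorem~\ref{t-d2}]
Necessity is Theorem~\ref{t-nec}. Let $F$ be $2$-admissible. By Lemma~\ref{l-red}, it is enough to find $F$ in the graph of an arbitrary $2$-pattern. For every $n$, the sets $X_h$ with $h\in S(n)$ cover $\Z$. If $X_h=\Z$ for some $h$, we are done. So assume otherwise. Then $|S(n)|\geq2$ for all $n$.

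\medskip\noindent
{\bf Case 1:} \emph{$F$ is a cactus, and all but at most three gaps have length $g_0$.}

Suppose that $S(n)=\{x,y\}$ for some $n$. If $x$ does not realize $g$ and $y$ does not realize $g'$, then $n+g\in X_y$ and $n+g'\in X_x$. Hence $n+g+g'$ lies in neither set, which is impossible. So $x$ or $y$ realizes every positive integer, and Lemma~\ref{l-embed} applies.

Otherwise $|S(n)|\geq3$ for all $n$. A hub $x\in S(0)\cap S(g_0)$ realizes $g_0$. By Lemma~\ref{l-partner}, it has at least three partners for each of the other gaps. We choose distinct partners greedily and apply Lemma~\ref{l-embed}.

\medskip\noindent
{\bf Case 2:} \emph{$F$ has at most three gaps.}

By adding strands we may assume that there are exactly three. Orient the strands and number the gaps $1,2,3$ in order, strand by strand. Let their lengths be $g_1,g_2,g_3$. We map $v$ to a hub $x$, and lay out each strand from beginning to end, starting on a new line. Suppose that a mark has been placed in position $n\in X_x$ and that we are moving in direction $\varepsilon\in\{-1,1\}$. The next gap, of length $g=2\alpha+2$, can be placed in two ways.
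\begin{itemize}
\item \emph{Straight.} Continue to position $n+\varepsilon g$. This requires $n+\varepsilon g\in X_x$.
\item \emph{Folded.} Continue to position $n+\varepsilon\alpha$, pass through an unused hub of $S(n+\varepsilon\alpha)\setminus\{x\}$ to the same position on a new line, and walk back to $n$. The position is unchanged and the direction is reversed.
\end{itemize}
The parts of a strand outside its gaps simply follow the current line.

If $|S(n)|\geq3$ for all $n$, choose $x\in S(0)\cap S(g_1)$. Place gap $1$ straight and fold the other two. Each fold has at least two hubs to choose from, so we obtain $F$.

Otherwise take $n$ with $|S(n)|=2$, and put $n_a=n+(-1)^ag_a$ for $a\in[3]$. There are a hub $x\in S(n)$ and indices $a<b$ with $n_a,n_b\in X_x$. We place gaps $a$ and $b$ straight and fold the remaining one; a single fold is always possible. Choose the starting position and direction of the strand of gap $a$ so that this gap runs from $n_a$ to $n$, that is, in direction $-(-1)^a$. If gap $b$ is on another strand, treat that strand in the same way. If it is on the same strand, we reach it after $b-a-1$ folds, in position $n$ and with direction $(-1)^b$. So it ends in $n_b\in X_x$, as required. \qed
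\end{proof}

\section{Pathwidth, Treewidth and Clique-Width}\label{s-other}

Let $\mathcal S$ be the class of forests whose components are paths or subdivided claws. In the list treedepth, pathwidth, treewidth, clique-width, boundedness of one parameter implies boundedness of the next. Clique-width does not increase under taking induced subgraphs. We also use the following results.
\begin{enumerate}[(F1),leftmargin=*]
\item If $T$ is a subgraph of a subdivided star, then $\G_d(T)$ has bounded treedepth for every $d$ \cite[Theorem~1]{DEKOP25}.
\item If $T\in\mathcal S$, then $T$-subgraph-free graphs have bounded pathwidth. Indeed, they exclude the forest $T$ as a minor, so~\cite{BRST91} applies.
\item For every fixed $k$, the $k$-subdivided walls, which have maximum degree $3$, have unbounded clique-width~\cite{LR06}.
\item If $T\in\mathcal S$ and $t\geq1$, then the graphs with none of $K_t$, $K_{t,t}$, $T$ and the line graph of $T$ as an induced subgraph have bounded pathwidth~\cite{Hi23}; see also~\cite{LR22}.
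\end{enumerate}

We first prove the result that makes $d=6$ tight.

\begin{lemma}\label{l-h6}
The class $\G_5(H_6)$ has bounded pathwidth.
\end{lemma}

\begin{proof}
Let $G\in\G_5(H_6)$. As $H_6$ is a tree on $11$ vertices, $G$ contains neither $K_{11}$ nor $K_{11,11}$.

\begin{claim}
There is an absolute constant $M$ such that, among any $M$ vertices of degree $2$ in $G$, some five are within distance $2$ of a common vertex.
\end{claim}

\begin{claimproof}
Split the vertices into two halves, and apply Lemma~\ref{l-can} to shortest paths between the halves. We get a canonical path $f_0,\dots,f_\lambda$ on $[11]^2$ with $\lambda\leq5$. If an inner map is constant, its value is within distance $2$ of all values of $f_0$ or of all values of $f_\lambda$, and we are done. Suppose not. Consecutive supports are comparable by Lemma~\ref{l-path}, and the values of $f_0$ and $f_\lambda$ have degree $2$. Hence $I_1=\{1\}$ and $I_{\lambda-1}=\{2\}$. So the list $I_1,\dots,I_{\lambda-1}$ has a term $\{1\}$, followed by one or two terms $\{1,2\}$, followed by a term $\{2\}$. Then $G$ contains $K^{(1)}_{11,11}$ or $K^{(2)}_{11,11}$. Both contain $H_6$, a contradiction.
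\end{claimproof}

Suppose that $G$ has very large pathwidth. Apply (F4), with $T$ consisting of $2M$ disjoint $8$-subdivided claws. In an induced copy of $T$ or of its line graph we find $2M$ disjoint, pairwise non-adjacent induced paths $(p^i_0,\dots,p^i_7)$. In addition, each $p^i_0$ has two neighbours outside these paths that have no other neighbour on any of them. The following statements hold, since otherwise the indicated path would extend to a copy of $H_6$.
\begin{enumerate}[(1)]
\item Every $p^i_6$ has degree $2$; consider $(p^i_0,\dots,p^i_6)$.
\item No vertex $h$ is adjacent to three vertices $p^i_5$; consider $(p^i_0,\dots,p^i_5,h)$.
\item No vertex $h$ is adjacent to two vertices $p^i_4,p^j_4$; consider $(p^i_0,\dots,p^i_4,h,p^j_4)$.
\end{enumerate}
By (1) and (3), no vertex is within distance $2$ of five vertices $p^i_5$ of degree $2$. By the claim, fewer than $M$ of the $p^i_5$ have degree $2$. So for at least $M$ indices $i$, the vertex $p^i_5$ has a neighbour $q^i$ outside the paths.

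Apply the claim to the vertices $p^i_6$ with these indices. We obtain a vertex $y$ outside the paths that is adjacent to $p^i_5$ or $p^i_7$ for five of the indices. By (2), for at least three of them $y$ is adjacent to $p^i_7$ and not to $p^i_5$, so $q^i\neq y$. By (2) again, two of these three satisfy $q^i\neq q^j$. Now the path $(p^i_5,p^i_6,p^i_7,y,p^j_7,p^j_6,p^j_5)$ and the vertices $p^i_4,q^i,p^j_4,q^j$ form a copy of $H_6$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{t-d6}]
The statement about $d=5$ follows from Lemma~\ref{l-h6}. Let $d\geq6$.

Suppose that $F$ has the stated form. Then $F$ is the disjoint union of a subgraph $T$ of a subdivided star and a possibly empty forest $T'\in\mathcal S$. Let $G\in\G_d(F)$. If $G$ does not contain $T$, its pathwidth is bounded by (F1). Otherwise, deleting the vertices of a copy of $T$ leaves a $T'$-subgraph-free graph, and the pathwidth of $G$ is bounded by (F2).

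Conversely, suppose that $\G_d(F)$ has bounded clique-width. We use three families of graphs of diameter at most $6$. In each of them all $k$-subdivided walls, for some fixed $k$, occur as induced subgraphs. By (F3), each family therefore has a member that contains $F$.

The first family consists of the $2$-subdivided complete graphs, which have diameter at most $5$. It shows that every cycle of $F$, and every path of $F$ between two vertices of degree at least $3$, has length divisible by $3$.

For the other two families put $q=|V(F)|$, and replace each edge of a wall by a path of length $3q+2$. The \emph{level} of a vertex is its distance to the nearest original vertex. Given a set $A$, add a vertex $h$ adjacent to all vertices whose level is in $A$.

For the second family let $A=\{s: s\equiv1\pmod 3\}$. On each subdivided edge, $h$ is adjacent to the positions $1,4,\dots,3q+1$. So every vertex is within distance $2$ of $h$. A cycle with at most $q$ vertices contains $h$ and at most one original vertex. Its length is $2$ modulo $3$ if it has no original vertex, and $1$ modulo $3$ if it has one. Hence $F$ is a forest. As only $h$ has degree more than $3$, at most one vertex of $F$ has degree at least $4$.

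It remains to rule out two vertices of degree at least $3$ in one component of $F$. In that case $F$ contains $H_L$ for some $L<q$ divisible by $3$. For the third family let
\[
A=\{s: 0\leq s<L,\ 3\mid s\}\cup\{s: s>L\}.
\]
Every vertex is within distance $3$ of $h$, so the diameter is at most $6$. Consider a copy of $H_L$, with central path $P$ from $y$ to $z$. If $y$ or $z$ is a subdivision vertex, then it is adjacent to $h$ in the copy. As $L\geq3$, it follows that one of them, say $y$, is original. If $P$ avoided $h$, then $z$ would have level $L$ and hence degree $2$. So $P$ reaches $h$ after $s+1$ steps, where $s\in A$ and $s<L$. The rest of $P$ has length $0$ if $z=h$, length $1$ if $z$ is a subdivision vertex, and length $t+1$ with $t\in A$ and $t<L$ if $z$ is original. As $s$ and $t$ are divisible by $3$, the length $L$ is not, a contradiction. \qed
\end{proof}

\section{Conclusions}\label{s-con}

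We decided both conjectures of~\cite{DEKOP25} and their three open cases on the diameter-width property. Our treedepth proofs use compactness and, unlike those in~\cite{DEKOP25}, give no explicit bounds. Three problems remain.

First, for $d=3$ only $3$-admissible graphs of cyclomatic number at most $6$ are undecided. The undecided cacti are those with exactly three cycles, of lengths $g+2$, $2g+2$ and $12kg+2$. For these lengths the construction in the proof of Theorem~\ref{t-many} is not available, and we do not know whether the treedepth is bounded. For graphs that are not cacti, Proposition~\ref{p-theta} shows that residues modulo $3$ also matter.

Second, for $d=2$ the number of exceptional cycles in Theorem~\ref{t-d2} cannot be raised to $12$, because forbidding twelve $6$-cycles and twelve $8$-cycles glued at a vertex does not bound the treedepth~\cite{DEKOP25}. What is the largest number for which the theorem holds?

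Third, the classifications for pathwidth, treewidth and clique-width are open for $2\leq d\leq5$. By Lemma~\ref{l-h6}, each of them differs from the one for $d\geq6$.

\end{document}
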